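\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\it Proof.}}{$\hfill\Box$\bigskip}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fC}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title{Centred explicit-implicit time-discretization for elastodynamics with dissipative internal variables:\\ strong convergence and optimal rates}
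\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-step staggered scheme of Roub\'\i\v cek and Tsogka is shown to be unstable for rate-independent plasticity at every Courant number. Once its flow rule is centred, it is stable under the CFL condition of linear elastodynamics for every convex dissipation potential, the stored energy being quadratic and possibly degenerate. The whole sequence of discrete solutions then converges strongly, uniformly in time, for finite-energy data and integrable loads. For data in the domain of the evolution operator, the time error is of order $2/3$, uniformly in the mesh and in the dissipation potential. For periodic homogeneous media and $H^1$ data, the total error is of order $2/3$ on Cartesian grids and $1/2$ on simplicial meshes. All three exponents are optimal. The examples include perfect plasticity, plasticity with hardening, creep, and poroelasticity.
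\end{abstract}

{\bf Keywords} Elastodynamics, leap-frog scheme, rate-independent plasticity, maximal monotone operators, error estimates.

\section{Introduction}

Waves in inelastic solids are commonly computed by an explicit step for the momentum balance and an implicit, often local, step for the internal variables. Such a method should be stable under the time-step restriction of the purely elastic problem, whatever the dissipation is. Its accuracy should be estimated from the data alone, because plastic flow does not preserve smoothness.

We start from the abstract system studied by Roub\'\i\v cek and Tsogka \cite{RT}:
\begin{subequations}\label{sys}
\begin{align}
&\dot\varSigma=\fC Ev+\dot G,\\
&\partial\varPsi(\dot z)+\varPhi_z'(\varSigma,z)\ni0,\label{sys-z}\\
&\mathcal T'\dot v+E^*\fC^*\varPhi_\varSigma'(\varSigma,z)=F
\end{align}
\end{subequations}
on $(0,T)$, with initial values $(v_0,\varSigma_0,z_0)$. The unknowns are the velocity $v=\dot u$, the proto-stress $\varSigma=\fC Eu+G$, and the internal variable $z$. Further, $E$ is a strain operator, $\fC$ an elasticity tensor, $\mathcal T$ the kinetic energy, $\varPhi$ the stored energy, $\varPsi$ the dissipation potential, and $F,G$ are the loads. In \cite{RT}, and in the companion paper \cite{RPT}, the leap-frog scheme for $(v,\varSigma)$ with time step $\tau$ is combined with
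\begin{align}\label{old}
\partial\varPsi\Big(\frac{z^{k+1}-z^k}\tau\Big)+\varPhi_z'\Big(\varSigma^{k+1},\frac{z^{k+1}+z^k}2\Big)\ni0 .
\end{align}
We call this the \emph{uncentred} scheme. The main result \cite[Props.~4.1 and 4.2]{RT} states its stability and the weak* convergence of a subsequence under a CFL condition. It assumes that $\varPhi$ is coercive, that $F$ is constant in time, and that $\varPsi$ grows at least with a power $p\ge2$. Rate-independent processes, where $p=1$, are left out, and no rate of convergence is given.

The growth condition cannot simply be dropped. For a rate-independent elastoplastic bar and any Courant number, the uncentred scheme blows up from a fixed bounded initial velocity (Proposition~\ref{p:blow}). We therefore replace $\varSigma^{k+1}$ in \eqref{old} by $\frac12(\varSigma^{k+1}+\varSigma^k)$, which does not change the cost of a step. For this \emph{centred} scheme we prove the following.
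\begin{itemize}
\item It is stable under the sharp elastic CFL condition for every convex $\varPsi$, with no growth condition and with $\varPhi$ possibly degenerate. For finite-energy data and $L^1$ loads, the whole sequence converges in the energy norm, uniformly in time (Propositions~\ref{p:stab} and \ref{p:conv}).
\item For data in the domain of the evolution operator, the time error is $O(\tau^{2/3})$, uniformly in the mesh and in $\varPsi$ (Proposition~\ref{p:time}).
\item For periodic homogeneous media and $H^1$ data, the total error is $O(\tau^{2/3}+h^{2/3})$ on Cartesian grids and $O(\tau^{2/3}+h^{1/2})$ on simplicial meshes of size $h$ (Proposition~\ref{p:full}). This includes perfect plasticity.
\item None of these exponents can be improved (Proposition~\ref{p:sharp}).
\end{itemize}
For creep and viscoplasticity, the strong convergence and the rates carry over to the uncentred scheme itself (Proposition~\ref{p:old}).

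The article is organized as follows. Section~\ref{s:cont} writes \eqref{sys} as an evolution governed by a maximal monotone operator. Section~\ref{s:disc} introduces the scheme and its energy balance. Section~\ref{s:anal} proves stability, the time-error estimate, and convergence. Section~\ref{s:ex} treats particular models, with the counterexample and the fully discrete rates.

Centring the constitutive law is not a new idea. It is used for linear viscoelasticity in \cite{BEJ}, and the contractivity of the mid-point rule in plasticity is due to Simo and Govindjee \cite{SG}. Viewing the leap-frog scheme as a perturbed Crank--Nicolson scheme is a device of the linear theory \cite{HS}, recently applied to linear wave--heat systems in \cite{DD}. Besides \cite{RT}, the closest nonlinear results known to us are the convergence proofs for leap-frog schemes for Maxwell variational inequalities \cite{HY,HWY}, for a finite-volume projection scheme for constrained Friedrichs systems \cite{DLS}, and for a projection scheme for plasticity with Kelvin--Voigt viscosity \cite{AM}.

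As for rates, the implicit Euler method for a general maximal monotone operator has order $1/2$, and no better \cite{CL,Ru}. The order $2/3$ of second-order methods for data in the domain of the generator is classical for \emph{linear} semigroups \cite{BT}. We are not aware of an earlier proof that it persists for arbitrary maximal monotone operators, cf.\ Remark~\ref{r:mid}. Our proof combines Kuznetsov's doubling of variables \cite{Ku}, a summable monotonicity defect in the spirit of \cite{NSV}, and the quadratic correction known from Crank--Nicolson reconstructions \cite{AMN}.

\section{Internal variables and a monotone form of their evolution}\label{s:cont}

Let $\cH$, $\cS$, $\cZ$ be separable Hilbert spaces. We norm $\cH$ by $\|v\|^2=2\mathcal T(v)$, so that $\mathcal T'$ becomes the identity. The operator $\fC E$ from $\cH$ to $\cS$ is assumed closed, with dense domain $\cU$. Throughout the paper, for some $\epsilon>0$,
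\begin{subequations}\label{ass}
\begin{align}
&\varPhi:\cS\times\cZ\to[0,\infty)\text{ is a continuous quadratic form with }\varPhi(0,z)\ge\epsilon\|z\|_\cZ^2,\label{ass-Phi}\\
&\varPsi:\cZ\to[0,\infty]\text{ is convex and lower semicontinuous with }\varPsi(0)=0,\\
&F\in L^1(0,T;\cH),\qquad G\in W^{1,1}(0,T;\cS).
\end{align}
\end{subequations}
We call $\varPhi$ \emph{coercive} if $\varPhi(\varSigma,z)\ge\epsilon(\|\varSigma\|_\cS^2+\|z\|_\cZ^2)$. This fails in perfect plasticity and is not assumed.

Let $\cQ$ be the Hilbert space obtained from $\cS\times\cZ$ with the seminorm $\sqrt{2\varPhi}$ by factoring out the kernel and completing. The class of $(\varSigma,z)$ is written $[\varSigma,z]$. The energy space is $\cY=\cH\times\cQ$. Norms and scalar products without an index are those of $\cH$, $\cQ$, or $\cY$. We put
\[
Bv=[\fC Ev,0]\ \ (v\in\cU),\qquad Lz=[0,z],\qquad
\varphi(q)=\sup_{z\in\cZ}\big(-(q,Lz)-\varPsi(z)\big).
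\]
The adjoint $B^*$ is closed, and $\varphi$ is convex and lower semicontinuous with $\varphi\ge0=\varphi(0)$. For $q=[\varSigma,z]$ we have $\varphi(q)=\varPsi^*(-\varPhi_z'(\varSigma,z))$. Thus \eqref{sys} formally reads
\[
\dot v+B^*q=F,\qquad \dot q-Bv+\partial\varphi(q)\ni[\dot G,0].
\]
In perfect plasticity $v$ need not lie in $\cU$, so we move $B$ to the test function, as in \cite[Ch.~V]{DL}. Let $\cK=D(B^*)\cap\dom\varphi$. We define $\cA$ on $\cY$ by declaring $(b,r)\in\cA(v,q)$ if $q\in\cK$, $b=B^*q$, and
\begin{align}\label{A}
\varphi(\tilde q)\ge\varphi(q)+(r,\tilde q-q)+\big(v,B^*(\tilde q-q)\big)\qquad\text{for all }\tilde q\in D(B^*).
\end{align}
With $y=(v,q)$, $f=(F,[\dot G,0])$, and $y_0=(v_0,[\varSigma_0,z_0])$, our problem is
\begin{align}\label{evol}
\dot y+\cA y\ni f,\qquad y(0)=y_0 .
\end{align}

\begin{proposition}[Maximal monotonicity.]\label{p:max}
The operator $\cA$ is maximal monotone, and $\overline{D(\cA)}=\cH\times\overline\cK$. If $\varPhi$ is coercive, a Lipschitz function $y$ satisfies the inclusion in \eqref{evol} a.e.\ if and only if it satisfies \eqref{sys} a.e.
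\end{proposition}

\begin{proof}
Monotonicity follows by adding two copies of \eqref{A}. For $x=(x_1,x_2)\in\cY$ and $\lambda>0$, the functional
\begin{align}\label{I}
\cI(q)=\tfrac12\|q-x_2\|^2+\tfrac12\|\lambda B^*q-x_1\|^2+\lambda\varphi(q)
\end{align}
has a unique minimizer $q_\lambda$ on $D(B^*)$, which is a Hilbert space in the graph norm. Put $v_\lambda=x_1-\lambda B^*q_\lambda$. The optimality condition is \eqref{A} for $(v_\lambda,q_\lambda)$ with $r=(x_2-q_\lambda)/\lambda$. Hence $(v_\lambda,q_\lambda)=(I+\lambda\cA)^{-1}x$, and $\cA$ is maximal.

Let $x_2\in\cK$. From $\cI(q_\lambda)\le\cI(x_2)$ we get $\limsup_{\lambda\to0}(\|q_\lambda-x_2\|^2+\|v_\lambda\|^2)\le\|x_1\|^2$. For $w\in\cU$ we have $(v_\lambda-x_1,w)=-\lambda(q_\lambda,Bw)\to0$, so $v_\lambda\rightharpoonup x_1$. Together these give $(v_\lambda,q_\lambda)\to x$, which identifies $\overline{D(\cA)}$.

If $\varPhi$ is coercive, then $\cQ=\cS\times\cZ$, and $q\mapsto(X,\xi)=(\varPhi_\varSigma'(q),-\varPhi_z'(q))$ is an isomorphism onto $\cS^*\times\cZ^*$. Here $B^*q=(\fC E)^*X$ and $\varphi(q)=\varPsi^*(\xi)$. We may thus vary $X$ and $\xi$ separately in \eqref{A}. As $\fC E$ is closed, \eqref{A} for $r=(r_\varSigma,r_z)$ is equivalent to $v\in\cU$, $r_\varSigma=-\fC Ev$, and $-r_z\in\partial\varPsi^*(\xi)$. This proves the last claim.
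\end{proof}

We use three facts on \eqref{evol}, valid for any maximal monotone $\cA$ in a Hilbert space; see \cite[Lemme~3.1, Thm.~3.4, Prop.~3.3, Thm.~3.16]{Br}. A \emph{weak solution} is a uniform limit of absolutely continuous solutions whose right-hand sides converge to $f$ in $L^1$. We write $\|f\|_{BV}=\sup\|f\|+\Var f$.
\begin{itemize}
\item[(B1)] For $y_0\in\overline{D(\cA)}$ and $f\in L^1$ there is a unique weak solution. Two weak solutions satisfy $\|y(t)-\tilde y(t)\|\le\|y_0-\tilde y_0\|+\|f-\tilde f\|_{L^1}$.
\item[(B2)] If $a_*\in\cA y_0$ and $f\in BV$, then $y$ is Lipschitz, solves \eqref{evol} a.e., and $\|\dot y\|\le\|a_*\|+\|f\|_{BV}$.
\item[(B3)] Let $\cA_n$ be maximal monotone with $(I+\lambda\cA_n)^{-1}\to(I+\lambda\cA)^{-1}$ pointwise for all $\lambda>0$. If $\overline{D(\cA_n)}\ni y_{0,n}\to y_0\in\overline{D(\cA)}$ and $f_n\to f$ in $L^1$, then the weak solutions converge uniformly on $[0,T]$.
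\end{itemize}

\begin{definition}[Solution to \eqref{sys}.]\label{d:sol}
For $y_0\in\cH\times\overline\cK$, the solution to \eqref{sys} is the weak solution $y=(v,q)\in C([0,T];\cY)$ of \eqref{evol}, with the displacement $u(t)=u_0+\int_0^tv(s)\,\dd s$.
\end{definition}

\begin{remark}[{\sl The hypotheses of \cite{RT}}]\upshape\label{r:RT}
In \cite{RT}, $\varPhi$ is only required to be quadratic in each variable separately. However, \cite[(4.2c)]{RT} asks that $\varPhi_\varSigma'(\varSigma,\cdot)$ be Lipschitz in the norm of a space $\cZ_1\supset\cZ$, uniformly in $\varSigma$. A bounded affine map is constant and a Lipschitz polynomial is affine, so this forces $\varPhi$ to have total degree two. Being coercive, $\varPhi$ satisfies \eqref{ass-Phi} up to a constant once the origin is moved to its minimizer. With the usual normalization $\varPsi(0)=0$, all problems admitted in \cite[Props.~4.1 and 4.2]{RT} therefore fall under \eqref{ass}.

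For these problems $\overline\cK=\cQ$, because $D((\fC E)^*)$ is dense in $\cS^*$ and $\varPsi^*$ is finite on the dense subspace $\cZ_1^*$ of $\cZ^*$. So the initial data are not restricted. If $\cZ_1$ is reflexive and $\varPsi$ is lower semicontinuous on it, our solution also satisfies \cite[Def.~2.1]{RT}. Indeed, Lipschitz solutions do so by Proposition~\ref{p:max}, and that definition is stable under uniform convergence of $y$ together with weak convergence of $\dot z$ in $L^p(0,T;\cZ_1)$, which the energy balance provides.
\end{remark}

\section{A centred three-step staggered time discretization}\label{s:disc}

As in \cite{RT}, we take finite-dimensional spaces $V_h\subset\cH$, $S_h\subset\cS$, $Z_h\subset\cZ$, and a linear map $I_h\fC E_h:V_h\to S_h$. We do not require $V_h\subset\cU$. Let $Q_h=[S_h,Z_h]\subset\cQ$ and $\cY_h=V_h\times Q_h$. The orthogonal projections onto $V_h$, $Q_h$, $\cY_h$ are all denoted by $P_h$. For $v\in V_h$ and $q\in Q_h$ we put
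\[
B_hv=[I_h\fC E_hv,0],\qquad\varphi_h(q)=\sup_{z\in Z_h}\big(-(q,Lz)-\varPsi(z)\big),\qquad\varPsi_h=\varPsi|_{Z_h}.
\]
Thus $B_h^*[\varSigma,z]=E_h^*\fC^*I_h^*\varPhi_\varSigma'(\varSigma,z)$ is the discrete internal force.

Let $\tau=T/N$ and $t_k=k\tau$. Given $F_h\in L^1(0,T;V_h)$ and $G_h\in W^{1,1}(0,T;S_h)$, let $F^k$, $D^k$, $f^k$ be the means over $(t_k,t_{k+1})$ of $F_h$, $\dot G_h$, and $f_h=(F_h,[\dot G_h,0])$. With $q^k=[\varSigma^k,z^k]$, the scheme is
\begin{subequations}\label{scheme}
\begin{align}
&\text{1)}&&v^{k+1/2}=v^k+\frac\tau2\big(F^k-B_h^*q^k\big),\qquad
\frac{\varSigma^{k+1}-\varSigma^k}\tau=I_h\fC E_hv^{k+1/2}+D^k,\label{sch1}\\
&\text{2)}&&\partial\varPsi_h\Big(\frac{z^{k+1}-z^k}\tau\Big)
+\varPhi_z'\Big(\frac{\varSigma^{k+1}+\varSigma^k}2,\frac{z^{k+1}+z^k}2\Big)\ni0\quad\text{in }Z_h^*,\label{sch2}\\
&\text{3)}&&v^{k+1}=v^{k+1/2}+\frac\tau2\big(F^k-B_h^*q^{k+1}\big),\qquad u^{k+1}=u^k+\tau v^{k+1/2}.\label{sch3}
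\end{align}
\end{subequations}
By \eqref{ass}, step 2 minimizes a strictly convex coercive functional on $Z_h$ and has a unique solution. Consecutive half-steps for the velocity merge into one leap-frog step. Putting $\varSigma^{k+1}$ in the first argument of $\varPhi_z'$ gives the uncentred scheme. That is the scheme of \cite{RT}, whose $k$-th velocity is our $v^{k+1/2}$, up to the starting half-step and the averaging of the loads.

To analyse \eqref{scheme}, we define on $\cY_h$
\[
\cJ_h(v,q)=(B_h^*q,-B_hv),\quad\ \cA_h(v,q)=\cJ_h(v,q)+(0,\partial\varphi_h(q)),\quad\
M(v,q)=\Big(v,\,q-\frac{\tau^2}4B_hB_h^*q\Big).
\]
The operator $\cJ_h$ is skew and $\cA_h$ is maximal monotone. We write $y^k=(v^k,q^k)$, $w^k=(z^{k+1}-z^k)/\tau$, and $\bar y^k=(\bar v^k,\bar q^k)=\frac12(y^{k+1}+y^k)$. The sum and the difference of the two half-steps give
\[
\frac{v^{k+1}-v^k}\tau+B_h^*\bar q^k=F^k,\qquad v^{k+1/2}=\bar v^k+\frac\tau4B_h^*(q^{k+1}-q^k).
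\]
Moreover $(q^{k+1}-q^k)/\tau=B_hv^{k+1/2}+[D^k,0]+Lw^k$. Hence both schemes satisfy
\begin{align}\label{lin}
M\frac{y^{k+1}-y^k}\tau+\cJ_h\bar y^k=f^k+(0,Lw^k).
\end{align}
Now \eqref{sch2} says that $\xi^k:=-(\bar q^k,L\,\cdot\,)$ belongs to $\partial\varPsi_h(w^k)$. Then $w^k$ attains the supremum in $\varphi_h(\bar q^k)$, so $-Lw^k\in\partial\varphi_h(\bar q^k)$. The centred scheme is therefore an implicit mid-point rule with a modified mass:
\begin{align}\label{mid}
M\frac{y^{k+1}-y^k}\tau+\cA_h\bar y^k\ni f^k .
\end{align}
Testing \eqref{lin} by $\bar y^k$ gives the exact energy balance
\begin{align}\label{energy}
\tfrac12\|y^{k+1}\|_M^2-\tfrac12\|y^k\|_M^2+\tau\langle\xi^k,w^k\rangle=\tau(f^k,\bar y^k),\qquad\|y\|_M^2:=(My,y),
\end{align}
in which $\langle\xi^k,w^k\rangle\ge\varPsi(w^k)\ge0$. For $F_h=0$, the energy $\frac12\|y^k\|_M^2$ equals the usual leap-frog energy $\frac12(v^{k+1/2},v^{k-1/2})+\varPhi(\varSigma^k,z^k)$. The unsigned term that requires $p\ge2$ in \cite{RT} is absent.

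\section{Numerical stability, error estimate, and convergence}\label{s:anal}

We impose the CFL condition
\begin{align}\label{CFL}
\tau\|B_h\|\le2\kappa\qquad\text{for a fixed }\kappa<1 .
\end{align}
This is the classical condition for the linear leap-frog scheme with $z$ frozen, and it follows from \cite[(4.1)]{RT}. That linear scheme is the case $\dom\varPsi=\{0\}$, so the threshold $\kappa<1$ cannot be raised. With $c_\kappa=(1-\kappa^2)^{-1/2}$ we have $\|y\|_M\le\|y\|\le c_\kappa\|y\|_M$ on $\cY_h$. In particular, \eqref{mid} is uniquely solvable for any data in $\cY_h$.

\begin{proposition}[Numerical stability.]\label{p:stab}
Under \eqref{CFL}, two solutions of \eqref{mid} satisfy
\begin{align}\label{stab}
\max_k\|y^k-\tilde y^k\|\le c_\kappa\|y^0-\tilde y^0\|+c_\kappa^2\|f_h-\tilde f_h\|_{L^1}.
\end{align}
Moreover, with $C$ depending only on $\kappa$, the solution of \eqref{scheme} satisfies
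\begin{align}\label{apriori}
\max_k\|y^k\|^2+\tau\sum_k\langle\xi^k,w^k\rangle\le C\big(\|y^0\|+\|f_h\|_{L^1}\big)^2 .
\end{align}
\end{proposition}

\begin{proof}
Let $e^k=y^k-\tilde y^k$. Testing the difference of the two inclusions by $e^{k+1}+e^k$ gives
\[
\|e^{k+1}\|_M^2-\|e^k\|_M^2\le\tau c_\kappa\|f^k-\tilde f^k\|\big(\|e^{k+1}\|_M+\|e^k\|_M\big).
\]
We cancel the last factor and sum to get \eqref{stab}. Since $0\in\cA_h0$, we may take $\tilde y^k=0$. Then \eqref{energy} gives \eqref{apriori}.
\end{proof}

\begin{proposition}[Error in time.]\label{p:time}
Let \eqref{CFL} hold, let $a_*\in\cA_hy^0$, and let $\Lambda:=\|a_*\|+\|f_h\|_{BV}$ be finite. Let $y_h$ solve $\dot y_h+\cA_hy_h\ni f_h$ with $y_h(0)=y^0$. Then
\begin{align}\label{rate}
\max_{0\le k\le N}\|y^k-y_h(t_k)\|\le C\Lambda\,T^{1/3}\tau^{2/3},
\end{align}
where $C$ depends only on $\kappa$.
\end{proposition}

\begin{proof}
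We drop the index $h$. The constants in $\lesssim$ depend only on $\kappa$. We extend $f$ by $f(T)$ beyond $T$, so that $y=(v,q)$ is defined for all $t\ge0$ and $\|\dot y\|\le\Lambda$ by (B2). Put $\eps=T^{1/3}\tau^{2/3}\in[\tau,T]$.

\emph{Step 1: discrete derivatives.}
Let $d^k=(y^{k+1}-y^k)/\tau$ and $a^k=f^k-Md^k\in\cA\bar y^k$. The inequality $(a^0-a_*,\bar y^0-y^0)\ge0$ gives $\|d^0\|_M\le c_\kappa\|f^0-a_*\|$. For $k\ge1$, monotonicity gives
\begin{align}\label{mk}
0\le m_k:=(a^k-a^{k-1},\bar y^k-\bar y^{k-1})
=\frac\tau2(f^k-f^{k-1},d^k+d^{k-1})-\frac\tau2\big(\|d^k\|_M^2-\|d^{k-1}\|_M^2\big).
\end{align}
Hence $\|d^k\|_M\le\|d^{k-1}\|_M+c_\kappa\|f^k-f^{k-1}\|$. Since $\sum_k\|f^k-f^{k-1}\|\le\Var f$, we obtain
\begin{align}\label{bounds}
\|d^k\|\lesssim\Lambda,\qquad\sum_km_k\lesssim\tau\Lambda^2,\qquad\|B^*\bar q^k\|+\|B^*q(t)\|\lesssim\Lambda .
\end{align}
The second bound is the sum of \eqref{mk}. The third comes from the discrete and the semi-discrete momentum equations.

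\emph{Step 2: an almost monotone interpolant.}
Let $s_k=(k+\frac12)\tau$. Let $Y,\hat d,\hat a,\hat f$ be the piecewise affine functions on $[s_0,s_{N-1}]$ with the values $\bar y^k,d^k,a^k,f^k$ at $s_k$. For $t=s_{k-1}+\theta\tau$ with $0<\theta<1$,
\[
\dot Y=\tfrac12(d^k+d^{k-1}),\qquad\dot Y-\hat d=(\tfrac12-\theta)(d^k-d^{k-1}).
\]
Since $\hat a=\hat f-M\hat d$, we have
\begin{align}\label{res}
\dot Y+\hat a=\hat f+r_1+r_2,\qquad r_1=M(\dot Y-\hat d),\qquad r_2=(I-M)\dot Y .
\end{align}
For any $x$ and $a\in\cA x$,
\begin{align}\nonumber
(\hat a-a,Y-x)&=(1-\theta)(a^{k-1}-a,\bar y^{k-1}-x)+\theta(a^k-a,\bar y^k-x)-\theta(1-\theta)m_k\\
&\ge-m_k/4 .\label{almost}
\end{align}

\emph{Step 3: comparison with time shifts of $y$.}
Define
\[
e(t)^2=\frac1\eps\int_0^\eps\|Y(t)-y(t+s)\|^2\,\dd s,\qquad
y_\eps(t)=\frac1\eps\int_0^\eps y(t+s)\,\dd s,\qquad e_*=\max_ne(s_n).
\]
Both $Y$ and $y$ have Lipschitz constants $\lesssim\Lambda$. Therefore $e(s_0)\lesssim\Lambda\eps$, and
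\begin{align}\label{pointwise}
\|Y(t)-y(t+s)\|\lesssim e_*+\Lambda\eps\qquad\text{for }t\in[s_0,s_{N-1}],\ s\in[0,\eps].
\end{align}
Also, $\|\hat f(t)-f(t+s)\|$ is at most the variation of $f$ on $[t-2\eps,t+2\eps]\cap[0,T]$, so its integral in $t$ is at most $4\eps\Lambda$.

We subtract the equation for $y(t+s)$ from \eqref{res}, test by $Y(t)-y(t+s)$, and use \eqref{almost} with $x=y(t+s)$. Then we integrate in $t$ and average in $s$. As $\tau\sum_km_k\lesssim\Lambda^2\eps^2$, this gives
\begin{align}\label{main}
\tfrac12e(s_n)^2\le C\Lambda\eps(e_*+\Lambda\eps)+\int_{s_0}^{s_n}(r_1+r_2,Y-y_\eps)\,\dd t .
\end{align}
The residuals are now tested by $y_\eps$ instead of $y$. Its derivative $\dot y_\eps(t)=(y(t+\eps)-y(t))/\eps$ is bounded by $\Lambda$ and has Lipschitz constant at most $2\Lambda/\eps$.

\emph{Step 4: the residuals.}
The factor $\frac12-\theta$ is the time derivative of $\frac\tau2\theta(1-\theta)$, which vanishes at $s_{k-1}$ and $s_k$. Integration by parts yields
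\[
\int_{s_{k-1}}^{s_k}(r_1,Y-y_\eps)\,\dd t
=-\frac{\tau^2}{24}\big(\|d^k\|_M^2-\|d^{k-1}\|_M^2\big)+\frac{\tau^2}{12}\big(M(d^k-d^{k-1}),p^k\big),
\]
where $p^k=6\int_0^1\theta(1-\theta)\dot y_\eps(s_{k-1}+\theta\tau)\,\dd\theta$. We have $\|p^k\|\le\Lambda$ and $\|p^{k+1}-p^k\|\le2\Lambda\tau/\eps$. The first term telescopes, and we sum the second by parts. Thus
\[
\int_{s_0}^{s_n}(r_1,Y-y_\eps)\,\dd t\lesssim\tau^2\Lambda^2(1+T/\eps).
\]
Let $\beta$ and $\beta_\eps$ be the images under $B^*$ of the $q$-components of $Y$ and $y_\eps$. By \eqref{bounds}, $\|\beta\|+\|\beta_\eps\|\lesssim\Lambda$ and $\|\dot\beta_\eps\|\lesssim\Lambda/\eps$. Since
\[
(r_2,Y-y_\eps)=\frac{\tau^2}4(\dot\beta,\beta-\beta_\eps)
=\frac{\tau^2}8\frac{\dd}{\dd t}\|\beta-\beta_\eps\|^2+\frac{\tau^2}4(\dot\beta_\eps,\beta-\beta_\eps),
\]
the integral of this term obeys the same bound.

Finally, $\tau^2(1+T/\eps)\le2\eps^2$. So \eqref{main} gives $e_*^2\lesssim\Lambda\eps e_*+\Lambda^2\eps^2$, that is, $e_*\lesssim\Lambda\eps$. Now \eqref{rate} follows from \eqref{pointwise} and the Lipschitz bounds.
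\end{proof}

For convergence we need the following approximation properties as $h\to0$:
\begin{subequations}\label{cons}
\begin{align}
&\forall v\in\cU\ \ \exists v_h\in V_h:&&v_h\to v,\quad B_hv_h\to Bv,\label{cons-v}\\
&\forall z\in\dom\varPsi\ \ \exists z_h\in Z_h:&&z_h\to z,\quad\varPsi(z_h)\to\varPsi(z),\label{cons-z}\\
&\forall q\in\cK\ \ \exists q_h\in Q_h:&&q_h\to q,\quad B_h^*q_h\to B^*q,\quad\limsup\varphi_h(q_h)\le\varphi(q).\label{cons-q}
\end{align}
\end{subequations}
Since $LZ_h\subset Q_h$, we always have $\varphi_h(P_hq)\le\varphi(q)$. So \eqref{cons-q} follows from the linear conditions
\begin{align}\label{cons-lin}
P_hq\to q\quad\text{and}\quad B_h^*P_hq\to B^*q\qquad\text{for }q\in D(B^*),
\end{align}
which correspond to the convergence of $E_h^*$ used in \cite{RT}. For a conforming method, $B_h=B|_{V_h}$ and thus $B_h^*P_hq=P_hB^*q$.

\begin{proposition}[Convergence.]\label{p:conv}
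Let \eqref{ass} and \eqref{cons} hold. Let $y^0\to y_0\in\cH\times\overline\cK$ and $f_h\to f$ in $L^1(0,T;\cY)$ as $h\to0$. Let $y$ be the solution from Definition~\ref{d:sol}. Then, as $(\tau,h)\to0$ subject to \eqref{CFL},
\[
\max_{0\le k\le N}\|y^k-y(t_k)\|\to0 .
\]
If $u^0\to u_0$ in $\cH$, then also $\max_k\|u^k-u(t_k)\|\to0$.
\end{proposition}

\begin{proof}
The operator $\cA_h+\cY_h^\perp$ is maximal monotone in $\cY$, with resolvent $R_h^\lambda=(I+\lambda\cA_h)^{-1}P_h$. We first show that $R_h^\lambda x\to R^\lambda x:=(I+\lambda\cA)^{-1}x$ for all $x\in\cY$.

Write $R_h^\lambda x=(v_h,q_h)$. Then $v_h=P_hx_1-\lambda B_h^*q_h$, and $q_h$ minimizes over $Q_h$ the functional $\cI_h$ obtained from \eqref{I} with $B_h^*$ and $\varphi_h$. Since $\cI_h(q_h)\le\cI_h(0)$, along a subsequence $q_h\rightharpoonup q$ and $B_h^*q_h\rightharpoonup b$. By \eqref{cons-v}, $(b,v)=(q,Bv)$ for all $v\in\cU$, so $q\in D(B^*)$ and $b=B^*q$. By \eqref{cons-z}, for each $z\in\dom\varPsi$,
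\[
\liminf\varphi_h(q_h)\ge\lim\big(-(q_h,Lz_h)-\varPsi(z_h)\big)=-(q,Lz)-\varPsi(z).
\]
Hence $\liminf\varphi_h(q_h)\ge\varphi(q)$ and $\liminf\cI_h(q_h)\ge\cI(q)$. On the other hand, \eqref{cons-q} gives $\limsup\cI_h(q_h)\le\min\cI$. So $q$ is the minimizer of $\cI$, and each of the three terms of $\cI_h(q_h)$ converges to its counterpart. Thus $q_h\to q$ and $B_h^*q_h\to B^*q$ strongly, for the whole sequence. As $P_hx_1\to x_1$ by \eqref{cons-v}, the resolvents converge.

Now fix $\lambda>0$ and a partition of $[0,T]$. Let $\tilde f_h$ and $\tilde f$ be the piecewise means of $f_h$ and $f$ on this partition. Let $\tilde y^k$ and $\tilde y_h$ be the discrete and semi-discrete solutions with data $(R_h^\lambda y_0,\tilde f_h)$, and let $\tilde y$ be the solution with data $(R^\lambda y_0,\tilde f)$. Then $\tilde y_h\to\tilde y$ uniformly by (B3). Proposition~\ref{p:time} applies with $a_*=(P_hy_0-R_h^\lambda y_0)/\lambda$, and $\Lambda$ is bounded in $h$. Hence $\max_k\|\tilde y^k-\tilde y(t_k)\|\to0$. By \eqref{stab} and (B1),
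\[
\limsup\max_k\|y^k-y(t_k)\|\le(1+c_\kappa^2)\big(\|y_0-R^\lambda y_0\|+\|f-\tilde f\|_{L^1}\big).
\]
Since $y_0\in\overline{D(\cA)}$, the right-hand side is arbitrarily small for small $\lambda$ and a fine partition. The claim on $u$ follows from $\|v^{k+1/2}-\bar v^k\|\le\frac12\|q^{k+1}-q^k\|$, which tends to zero uniformly in $k$.
\end{proof}

\begin{proposition}[The uncentred scheme with viscosity.]\label{p:old}
Let \eqref{ass} and \eqref{CFL} hold. Let $\cZ$ be continuously embedded into a Hilbert space $\cZ_1$ such that, for some $\mu,\ell>0$,
\[
\varPsi-\frac\mu2\|\cdot\|_{\cZ_1}^2\ \text{ is convex,}\qquad
\big|([\varSigma,0],Lz)\big|\le\ell\,\|[\varSigma,0]\|\,\|z\|_{\cZ_1}.
\]
Assume that $\varPhi$ is coercive or that $\cZ_1=\cZ$. Then the uncentred solution $\check y^k$ and the centred solution $y^k$ with the same data satisfy
\begin{align}\label{oldnew}
\max_k\|\check y^k-y^k\|\le C\Big(\max_k\|y^{k+1}-y^k\|+\tau\|y^0\|+\tau\|f_h\|_{L^1}\Big)
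\end{align}
with $C$ independent of $\tau$, $h$, and the data.
\end{proposition}

\begin{proof}
Let $e^k=(e_v^k,e_q^k)=\check y^k-y^k$, $\zeta^k=\check w^k-w^k$, and $\Delta^k=[\varSigma^{k+1}-\varSigma^k,0]$, with $\check\Delta^k$ defined likewise. The two flow rules and the strong monotonicity of $\partial\varPsi_h$ give
$-(\bar e_q^k+\frac12\check\Delta^k,L\zeta^k)\ge\mu\|\zeta^k\|_{\cZ_1}^2$. Hence, by \eqref{lin},
\[
\frac{\|e^{k+1}\|_M^2-\|e^k\|_M^2}{2\tau}=(\bar e_q^k,L\zeta^k)
\le\frac\ell2\|\check\Delta^k\|\,\|\zeta^k\|_{\cZ_1}-\mu\|\zeta^k\|_{\cZ_1}^2\le\frac{\ell^2}{16\mu}\|\check\Delta^k\|^2 .
\]
By \eqref{sch1} and \eqref{CFL}, $\|\check\Delta^k-\Delta^k\|=\tau\|B_h(e_v^k-\frac\tau2B_h^*e_q^k)\|\le3\|e^k\|$. The discrete Gronwall inequality yields $\max_k\|e^k\|^2\le C\tau\sum_k\|\Delta^k\|^2$. If $\varPhi$ is coercive, then $\|\Delta^k\|\le C\|y^{k+1}-y^k\|$. If $\cZ_1=\cZ$, we use $\Delta^k=q^{k+1}-q^k-\tau Lw^k$, the bound $\mu\|w^k\|_\cZ^2\le\langle\xi^k,w^k\rangle$, and \eqref{apriori}.
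\end{proof}

The right-hand side of \eqref{oldnew} tends to zero under the assumptions of Proposition~\ref{p:conv}. It is $O(\tau)$ under those of Proposition~\ref{p:time}, by \eqref{bounds}. So in this class the uncentred scheme also converges strongly, and with order $2/3$ in time.

\begin{remark}[{\sl The mid-point rule in general}]\upshape\label{r:mid}
The proof of Proposition~\ref{p:time} uses the special form of $\cA_h$ only to estimate $r_2$, which vanishes if $M=I$. Thus \eqref{rate} holds, with an absolute constant and no restriction on $\tau$, for the implicit mid-point rule applied to any maximal monotone operator in any Hilbert space.
\end{remark}

\begin{remark}[{\sl Rougher data}]\upshape
Let $f_h=0$, and let $\|y^0-R_h^\lambda y^0\|\le K\lambda^\vartheta$ for all $\lambda>0$ and some $0<\vartheta\le1$. We apply \eqref{rate} to the datum $R_h^\lambda y^0$ with $\lambda=T^{1/3}\tau^{2/3}$, and then use \eqref{stab} and (B1). This bounds the time error by $CK(T\tau^2)^{\vartheta/3}$.
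\end{remark}

\section{Particular examples}\label{s:ex}

We take unit density, $\cH=L^2(\varOmega;\R^d)$, $\cS=L^2(\varOmega;\R^{d\times d}_{\rm sym})$, the small strain $Eu=e(u)$, and a constant tensor $\fC=\mathbb C$. We write $\sigma$ for $\varSigma$. The domain is either a Lipschitz polyhedron, with $\cU=H^1$ or $H^1_0$, or a torus, with $\cU=H^1$.

In Sections~\ref{s:plast} and \ref{s:per} the material is local. This means that $\cZ$ is an $L^2$-space of vector-valued functions and
\begin{align}\label{local}
\varPhi(\sigma,z)=\int_\varOmega\phi(\sigma,z)\,\dd x,\qquad\varPsi(\dot z)=\int_\varOmega\psi(\dot z)\,\dd x,
\end{align}
where $\phi$ and $\psi$ satisfy the finite-dimensional version of \eqref{ass}. Then $\cQ=L^2(\varOmega;\mathsf Q)$ for a Euclidean space $\mathsf Q$. Also $\varphi(q)=\int_\varOmega\chi(q)\,\dd x$ with $\chi$ convex and $\chi\ge0=\chi(0)$. Cutting off and mollifying do not increase $\varphi$, so $\overline\cK=\overline{\dom\varphi}$.

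We use two standard discretizations, both with a diagonal mass matrix. In both, $\sigma$ and $z$ are constant on the cells of a mesh, and $v$ is constant on dual cells around its vertices.
\begin{itemize}
\item[(P)] \emph{Lumped linear elements.} The mesh is simplicial, shape-regular, and quasi-uniform, with barycentric dual cells. We put $E_hv=e(\sum_iv_i\lambda_i)$, where $\lambda_i$ are the hat functions of the free vertices.
\item[(Q)] \emph{Lumped multilinear elements with one-point quadrature}, on the torus. The cells and the dual cells are cubes of side $h$. In $E_h$, the derivative $\partial_j$ at a cell centre $x$ is replaced by
\begin{align}\label{diff}
\partial_j^hv(x)=\frac1{2^{d-1}h}\sum_{s\in\{\pm1\}^d}s_j\,v\big(x+\tfrac h2s\big).
\end{align}
\end{itemize}

\subsection{Plasticity or creep}\label{s:plast}

Here $z=\pi$ is the symmetric trace-free plastic strain, and
\[
\phi(\sigma,\pi)=\tfrac12\mathbb C^{-1}(\sigma-\mathbb C\pi){:}(\sigma-\mathbb C\pi)+\tfrac12H|\pi|^2,\qquad
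\psi(\dot\pi)=\sigma_{\rm Y}|\dot\pi|+\tfrac12\mathbb D\dot\pi{:}\dot\pi .
\]
All values $H\ge0$, $\sigma_{\rm Y}\ge0$, $\mathbb D\ge0$ are allowed. Perfect plasticity is the case $H=0$, $\mathbb D=0$. There $q$ is the actual stress $\sigma-\mathbb C\pi$, and $\overline\cK$ consists of all plastically admissible stresses in $L^2$. For $\mathbb D=0$ and isotropic $\mathbb C$ with shear modulus $\mathsf G$, step \eqref{sch2} is the cellwise formula
\[
\pi^{k+1}=\pi^k+\frac2{2\mathsf G+H}\Big(1-\frac{\sigma_{\rm Y}}{|s|}\Big)_+s,\qquad
s={\rm dev}\,\frac{\sigma^{k+1}+\sigma^k}2-(2\mathsf G+H)\pi^k .
\]
So the scheme is fully explicit. It enforces the yield condition on the mid-point states $\bar q^k$.

Discretization (P) satisfies \eqref{cons}. For \eqref{cons-v}, approximate $v$ in $H^1$ by piecewise linear functions; lumping changes them by $O(h)$ in $L^2$. For \eqref{cons-z}, take cell averages and use Jensen's inequality and lower semicontinuity. For \eqref{cons-lin}, the value of $B_h^*P_hq$ at the vertex $i$ is
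\begin{align}\label{clement}
\int_\varOmega\lambda_i\,B^*q\,\dd x\Big/\int_\varOmega\lambda_i\,\dd x,
\end{align}
and these local averages converge to $B^*q$ in $L^2$.

Propositions~\ref{p:stab}--\ref{p:conv} therefore apply to all these models. If $\mathbb D$ is positive definite, Proposition~\ref{p:old} applies too, with $\cZ_1=\cZ$. Without viscosity the uncentred scheme fails, even with hardening.

\begin{proposition}[Instability of the uncentred scheme.]\label{p:blow}
Consider the bar $\varOmega=(0,1)$ with scalar $\sigma$ and $\pi$, with $\phi=\frac12(\sigma-\pi)^2+\frac12H\pi^2$ and $\psi=|\dot\pi|$, without loads, and with $\sigma_0=\pi_0=0$. Use {\rm(P)} on uniform meshes with $h=2^{-j}$, $\tau=\nu h$, and $v^0=P_hv_0$. For every $H\ge0$ and $\nu>0$ there is $v_0\in L^\infty(0,1)$ such that the uncentred scheme satisfies, for every $T>0$,
\[
\max_{k\tau\le T}\|v^{k+1/2}\|_{L^2(0,1)}\to\infty\qquad\text{as }j\to\infty .
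\]
\end{proposition}

\begin{proof}
First consider the infinite grid. As $\psi$ is even, the scheme preserves alternating states, in which $v^{k+1/2}=(-1)^i\mathsf v^k$ at the vertex $ih$ and $(\sigma^k,\pi^k)=(-1)^{i+1}(\mathsf s^k,\mathsf p^k)$ on $(ih,ih+h)$. With $b=2\nu$ and $\gamma=1/(1+H)$, the amplitudes obey
\[
\mathsf s^{k+1}=\mathsf s^k+b\mathsf v^k,\qquad
\mathsf p^{k+1}=-\mathsf p^k+2\gamma(\mathsf s^{k+1}-\xi^k),\qquad
\mathsf v^{k+1}=\mathsf v^k-b(\mathsf s^{k+1}-\mathsf p^{k+1}),
\]
where $\xi^k\in[-1,1]$ is a subgradient of $\psi$. For $x^k=(\mathsf s^k,\mathsf p^k,\mathsf v^k)$, this reads $x^{k+1}=Ax^k-2\gamma\xi^k(0,1,b)$ with a real matrix $A$.

The three substeps have determinants $1$, $-1$, $1$, so $\det A=-1$. If $Ax=-x$, then the second, first, and third equations give in turn $\mathsf s=0$, $\mathsf v=0$, $\mathsf p=0$. So $-1$ is not an eigenvalue. A real matrix with determinant $-1$ and spectrum in the closed unit disc must have the eigenvalue $-1$. Hence $A$ has an eigenvalue $\lambda$ with $|\lambda|>1$.

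Let $l=(l_1,l_2,l_3)$ be a left eigenvector for $\lambda$. If $l_3=0$, comparing the coefficients of $\mathsf p$ and $\mathsf v$ in $l\cdot Ax=\lambda\,l\cdot x$ gives $l_2=0$ and then $l_1=0$. So we may take $l_3=1$. Then $|l\cdot x^{k+1}|\ge|\lambda|\,|l\cdot x^k|-C_0$ with $C_0=2\gamma|l_2+b|$. For $x^0=(0,0,R)$ with $R=1+C_0/(|\lambda|-1)$, it follows that $|l\cdot x^k|\ge|\lambda|^k$. The first two recursions give $|x^k|\le Ck^2(1+\max_{n\le k}|\mathsf v^n|)$ for $k\ge1$. Therefore, with some $c>0$,
\begin{align}\label{growth}
\max_{n\le k}|\mathsf v^n|\ge c\,|\lambda|^k/k^2-1 .
\end{align}

Now, for each $j$, put $v_0=(-1)^iR$ on every dual cell of the mesh $2^{-j}$ that is contained in $(\frac1{j+1},\frac1j)$, where $i2^{-j}$ is its centre. Put $v_0=0$ elsewhere. Information travels one vertex per step. For large $j$, the velocity at a vertex nearest to the centre of this interval thus equals $\pm\mathsf v^k$ for all $k\le k_j:=\lfloor2^j/(4j^2)\rfloor$. We have $k_j\tau\to0$ and $\|v^{k+1/2}\|_{L^2}\ge2^{-j/2}|\mathsf v^k|$ for these $k$. The claim follows from \eqref{growth}.
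\end{proof}

\subsection{Error in space and time for periodic media}\label{s:per}

Let $\varOmega=(\R/2\pi\mathbb Z)^d$ and $h\le1$, and let $\|\cdot\|_j$ denote the $H^j$-norm. We put $\cJ(v,q)=(B^*q,-Bv)$ and $\cN(v,q)=(0,\partial\varphi(q))$. Then $\cJ$ is a skew first-order operator with constant coefficients, and $\cN$ is maximal monotone and acts pointwise. Moreover,
\begin{align}\label{split}
\cA y=\cJ y+\cN y\quad(y\in H^1),\qquad\quad\cA_hy=\cJ_hy+(\cN y\cap\cY_h)\quad(y\in\cY_h).
\end{align}
For the first identity, \eqref{A} is the subgradient inequality for $r+Bv$ restricted to $\tilde q\in D(B^*)$, and it extends to all $\tilde q$ by mollification. The second holds because $\varphi_h=\varphi$ on the piecewise constant functions $Q_h$.

We say that the discretization has \emph{order} $m\in\{1,2\}$ if there is a linear map $\varPi_h$ into $\cY_h$, with the same $q$-component as $P_h$, such that for smooth $w$
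\begin{align}\label{order}
\begin{aligned}
&\|w-P_hw\|\le Ch\|w\|_1,&\qquad&\|\cJ_h\|\le C/h,\\
&\|\varPi_hw-P_hw\|\le Ch^m\|w\|_m,&&\|\cJ_h\varPi_hw-P_h\cJ w\|\le Ch^m\|w\|_{m+1}.
\end{aligned}
\end{align}
The first line is standard for (P) and (Q).

Discretization (P) has order $1$. For the velocity part of $\varPi_h$, take the vertex values of a Scott--Zhang interpolant and use its usual error bounds. For the internal force, use \eqref{clement} and Poincar\'e's inequality.

Discretization (Q) has order $2$ with $\varPi_h=P_h$. Indeed, the adjoint of \eqref{diff} is minus the same formula centred at the vertices. This formula is exact on quadratic polynomials, and averaging over cubes commutes with differentiation. So $\cJ_hP_h-P_h\cJ$ vanishes locally on quadratic polynomials, and the Bramble--Hilbert lemma applies.

\begin{proposition}[Error in space and time.]\label{p:full}
Let \eqref{local}, \eqref{order}, and \eqref{CFL} hold. Let $n_0\in\cN y_0$ and
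\[
\Lambda:=\|y_0\|_1+\|n_0\|+\|f\|_{BV(0,T;\cY)}+\|f\|_{L^1(0,T;H^1)}<\infty .
\]
Then the centred scheme with $y^0=P_hy_0$ and $f_h=P_hf$ satisfies
\begin{align}\label{full}
\max_{0\le k\le N}\|y^k-y(t_k)\|\le C\Lambda\big(\tau^{2/3}+h^{m/(m+1)}\big),
\end{align}
with $C$ independent of $\tau$, $h$, the data, and $\psi$.
\end{proposition}

For rate-independent $\psi$, the function $\varphi$ is an indicator function. Then $n_0=0$ serves for every admissible initial state in $H^1$.

\medskip
\begin{proof}
\emph{Step 1: regularity.}
The translates $y^x(t)=y(t,\cdot+x)$ solve the problem with translated data. By (B1), $\|y^x(t)-y(t)\|\lesssim\Lambda|x|$ and $\|y(t)\|\le\Lambda$, so $\|y(t)\|_1\lesssim\Lambda$. By (B2) and \eqref{split}, $\dot y^x+\cJ y^x+\cN y^x\ni f^x$ for a.e.\ $t$.

\emph{Step 2: reduction to the semi-discrete problem.}
Let $\tilde y^0=(I+h\cN)^{-1}P_hy_0\in\cY_h$. Since $y_0=(I+h\cN)^{-1}(y_0+hn_0)$, we have $\|\tilde y^0-y_0\|\lesssim h\Lambda$. So $(P_hy_0-\tilde y^0)/h$ is an element of $\cN\tilde y^0\cap\cY_h$ of norm $\lesssim\Lambda$. Let $w_0$ be a mollification of $y_0$ at scale $h$. Then \eqref{order} gives $\|\tilde y^0-\varPi_hw_0\|\lesssim h\Lambda$ and $\|\cJ_h\varPi_hw_0\|\lesssim\Lambda$, whence $\|\cJ_h\tilde y^0\|\lesssim\Lambda$. Thus $\cA_h\tilde y^0$ contains an element of norm $\lesssim\Lambda$.

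Let $y_h=(v_h,q_h)$ be the semi-discrete solution starting from $\tilde y^0$. Propositions~\ref{p:stab} and \ref{p:time} give $\|y^k-y_h(t_k)\|\lesssim\Lambda(h+\tau^{2/3})$. Also $\|B_h^*q_h\|\lesssim\Lambda$ by (B2).

\emph{Step 3: comparison with space shifts of $y$.}
Let $\eps=h^{m/(m+1)}$, and let $\rho_\eps\ge0$ be a standard mollifier at scale $\eps$. Put
\[
e(t)^2=\int\rho_\eps(x)\|y_h(t)-y^x(t)\|^2\,\dd x,\qquad w(t)=\int\rho_\eps(x)\,y^x(t)\,\dd x .
\]
Then $\|y_h-w\|\le e$, $e(0)\lesssim\Lambda\eps$, and $\|w\|_j\lesssim\Lambda\eps^{1-j}$ for $j=1,2,3$. Since $\cN$ is monotone and $\cJ$, $\cJ_h$ are skew,
\[
\frac12\frac{\dd}{\dd t}e^2\le C\eps\|f(t)\|_1\,e+\mathcal R,\qquad\mathcal R:=(\cJ_hy_h,w)+(\cJ w,y_h).
\]
Using skewness again, we split
\begin{align*}
\mathcal R={}&(\cJ_hy_h,P_hw-\varPi_hw)+(y_h-\varPi_hw,\,P_h\cJ w-\cJ_h\varPi_hw)\\
&+(\varPi_hw-P_hw,\cJ w)-(w-P_hw,\,\cJ w-P_h\cJ w).
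\end{align*}
By \eqref{order} and $h^m=\eps^{m+1}$, we have $\|\varPi_hw-P_hw\|\lesssim\Lambda\eps^2$ and $\|P_h\cJ w-\cJ_h\varPi_hw\|\lesssim\Lambda\eps$.

The first term involves only the component $B_h^*q_h$ of $\cJ_hy_h$, because $P_hw-\varPi_hw$ has no $q$-component. So the first and third terms are $\lesssim\Lambda^2\eps^2$. The second is $\lesssim(e+\Lambda\eps^2)\Lambda\eps$. The fourth is $\lesssim\Lambda^2h^2/\eps\le\Lambda^2\eps^2$, as $m\le2$. Thus
\[
\frac{\dd}{\dd t}e^2\lesssim\eps\big(\Lambda+\|f(t)\|_1\big)e+\Lambda^2\eps^2 .
\]
Integration gives $\max e\lesssim\Lambda\eps$. Finally $\|y_h-y\|\le e+\|w-y\|\lesssim\Lambda\eps$.
\end{proof}

One might hope for order $2/3$ on every shape-regular mesh. Part (iii) below shows that volumetric locking prevents this.

\begin{proposition}[Optimality.]\label{p:sharp}
Fix $T>0$. In each of the following cases there is $c>0$ such that, for all sufficiently small steps, some problem with $f=0$ and $\Lambda\le1/c$ has an error of at least
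\begin{itemize}
\item[{\rm(i)}] $c\,\tau^{2/3}$ in \eqref{rate};
\item[{\rm(ii)}] $c\,h^{2/3}$ in \eqref{full}, for {\rm(Q)} with a fixed ratio $\nu=\tau/h$ allowed by \eqref{CFL};
\item[{\rm(iii)}] $c\,h^{1/2}$ in \eqref{full}, for {\rm(P)} on a uniform triangulation with $d=2$.
\end{itemize}
\end{proposition}

\begin{proof}
In each example the scheme reduces to the linear leap-frog scheme with $q^0=0$ and $B_h^*B_hv^0=\omega_h^2v^0$. Then
\[
v^k=\cos(\tilde\omega t_k)\,v^0,\qquad\tilde\omega=\frac2\tau\arcsin\frac{\tau\omega_h}2 .
\]
The reference velocity will be $\cos(\omega t)v_0$, with $v^0=P_hv_0$. So the error is at least
\[
\|v^0\|\max_k|\cos\tilde\omega t_k-\cos\omega t_k|
=2\|v^0\|\max_k\Big|\sin\frac{(\tilde\omega+\omega)t_k}2\,\sin\frac{(\tilde\omega-\omega)t_k}2\Big| .
\]
The maximum stays away from zero if $\tilde\omega-\omega$ has a finite nonzero limit, $\omega\tau\to0$, and either $\omega\to\infty$ or $\omega=0$.

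(i) Take $\cH=\cQ=\R$ with no internal variable, $B=B_h=\omega=\tau^{-2/3}$, and $v_0=1/\omega$. Then $\Lambda=1$ and $\tilde\omega-\omega\to1/24$.

(ii) Take $\dom\psi=\{0\}$ and an isotropic material with longitudinal wave speed $1$. Let $v_0=n^{-1}\cos(nx_1)(1,0,\dots,0)$ with $n=\lfloor h^{-2/3}\rfloor$. Then $\omega=n$ and $\omega_h=\frac2h\sin\frac{nh}2$. The same formula at the highest grid frequencies shows that \eqref{CFL} forces $\nu<1$. Hence $\tilde\omega-\omega\to-(1-\nu^2)/24\ne0$, while $\|v^0\|$ is of order $h^{2/3}$.

(iii) Take isotropic perfect plasticity with $\sigma_{\rm Y}=0$ and bulk modulus $1$. The stresses $\bar q^k$ are spherical, and so by induction are all $q^k$. The scheme is thus linear, with $B_h$ replaced by the elementwise divergence. Cut each square of a uniform grid along the diagonal parallel to $(1,-1)$, and let
\[
v_0=n^{-1}\cos\big(n(x_1-x_2)\big)\,(1,1),\qquad n=\lfloor h^{-1/2}\rfloor .
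\]
This field is divergence-free, so the exact solution is stationary and $\omega=0$. The dual cells are centrally symmetric translates of each other, so $v^0$ is $1+o(1)$ times the vertex values of $v_0$.

The operator $B_h^*B_h$ commutes with grid translations. It therefore preserves the fields with vertex values $(\alpha+\beta,\alpha-\beta)\,{\rm e}^{{\rm i}n(x_1-x_2)}$. On the two triangles of a square, the divergence of such a field is, up to a common unimodular factor,
\[
\frac2h\big({\rm i}\beta\sin nh\mp\alpha(1-\cos nh)\big).
\]
The mean of the squared moduli is $4h^{-2}\big(|\beta|^2\sin^2nh+|\alpha|^2(1-\cos nh)^2\big)$, which has no mixed term. So $v^0$ is an eigenvector, with $\omega_h=\sqrt2(1-\cos nh)/h\to1/\sqrt2$. Its norm is of order $h^{1/2}$.
\end{proof}

\subsection{Poroelasticity}

In the Biot model of \cite[Sect.~5.2]{RT}, $z=\zeta\in\cZ=H^1(\varOmega)$ is the content of a diffusant. After a shift of the origin, the stored energy is the coercive quadratic form
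\[
\varPhi(\sigma,\zeta)=\frac12\int_\varOmega\mathbb Ce{:}e+c_1(c_2\,{\rm tr}\,e-\zeta)^2+c_3\zeta^2+c_4|\nabla\zeta|^2\,\dd x,\qquad e=\mathbb C^{-1}\sigma,
\]
with positive constants $c_i$. The potential $\varPsi$ is the convex conjugate of $\mu\mapsto\frac12\int_\varOmega\mathbb M\nabla\mu\cdot\nabla\mu\,\dd x$, with $\mathbb M$ positive definite. It is continuous on the functions of zero mean and infinite elsewhere.

We use (P) for $v$ and $\sigma$, and continuous linear elements for $\zeta$. Then \eqref{cons-z} follows by subtracting the mean from an $H^1$-approximation. Conditions \eqref{cons-v} and \eqref{cons-lin} hold as in Section~\ref{s:plast}. By Proposition~\ref{p:conv}, $(v,\sigma,\zeta)$ converges in $L^2\times L^2\times H^1$, uniformly in time. Since $\|B_hv\|^2=2\varPhi(\mathbb CE_hv,0)$, condition \eqref{CFL} is exactly the elastic CFL condition for the undrained tensor $\mathbb C+c_1c_2^2\,\mathbb I\otimes\mathbb I$. It does not depend on the diffusivity $\mathbb M$ or on the capillarity $c_4$.

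\begin{remark}[{\sl What is not covered}]\upshape
The damage energies of \cite[Sect.~5.3]{RT} are not jointly quadratic. They lie outside \eqref{ass} and, by Remark~\ref{r:RT}, also outside the hypotheses of \cite[Prop.~4.1]{RT}. We make no claim for them, or for state-dependent dissipation. The rates in $h$ are proved only for periodic homogeneous local materials. For bounded domains and heterogeneous materials, our results are the strong convergence and the mesh-independent estimate \eqref{rate}.
\end{remark}

\end{document}
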